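\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\D}{\mathcal{D}_q}
\newcommand{\A}{\mathcal{A}_q}
\newcommand{\ii}{\mathrm{i}}

\title{\bf Bethe Ansatz Equations of the XXZ Model\\ and First Divided Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ismail, Lin and Roan showed that the Bethe Ansatz equations of the open XXZ chain describe the zeros of polynomial solutions of a $q$-Sturm-Liouville equation. We give a short proof of their theorem in which the second order operator is never expanded. The two products in the $k$th Bethe equation are identified with two values of the first Askey-Wilson difference of the polynomial, and the coefficients of the equation with the even and odd parts of one Laurent polynomial. The correspondence is obtained for every nonzero $q\neq1$, roots of unity included. The same argument treats the XXX model and the Wilson operator.
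\end{abstract}

\section{Introduction}

The XXZ spin chain with open boundaries can be studied by the algebraic Bethe Ansatz \cite{S}, \cite{KS}. For the quantum group invariant chain with $2N$ sites and spins $s_1,\dots,s_{2N}$, the method leads to the equations
\begin{equation}\label{gBA}
\prod_{l=1}^{2N}\frac{\sin(\lambda_k+s_l\eta)}{\sin(\lambda_k-s_l\eta)}
=\prod_{j\neq k}\frac{\sin(\lambda_k+\lambda_j+\eta)\sin(\lambda_k-\lambda_j+\eta)}
{\sin(\lambda_k+\lambda_j-\eta)\sin(\lambda_k-\lambda_j-\eta)},\qquad 1\le k\le n .
\end{equation}
We allow the $s_l$ to be any complex numbers. Ismail, Lin and Roan \cite{ILR} attached to (\ref{gBA}) a weight with $2N$ parameters and a second order equation in the Askey-Wilson operator. They computed the coefficients of this equation, and showed that (\ref{gBA}) is the system satisfied by the zeros $\cos2\lambda_k$ of its polynomial solutions. This is their main result \cite[\S2 and Theorems 4.1, 4.2]{ILR}; see also \cite[\S16.5]{Is} and \cite[Theorem 1.1]{IW}. It is a $q$-analogue of the work of Heine and Stieltjes on polynomial solutions of differential equations \cite[\S6.8]{Sz}.

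The derivations known to us pass through a three-term equation of the type of Baxter's $TQ$ relation \cite{Ba}. In \cite{ILR} the operators $\D^2$ and $\A\D$ are each expanded in shifts, the expansions are combined, and the result is evaluated at a zero. This introduces denominators $\sin(2\lambda_k\pm\eta)$, which are afterwards cancelled against the unwanted factors with $j=k$. The two coefficients of the equation are computed separately from the weight and then recombined into products. For $N=2$, van Diejen \cite{vD} gave a direct proof by quoting the three-term equation of the Askey-Wilson polynomials. Three-term equations are also the starting point of \cite{WZ} and \cite{BC}.

Our proof needs no three-term equation. Let $x_k$ be a zero of $f$. The chord of the graph of $f$ over $x_k$ and $v$ has slope $f(v)/(v-x_k)$, which is already the product over $j\ne k$. Half a step to either side of $x_k$, the value of $\D f$ is such a slope. So the Bethe equations are visible in the $q$-Sturm-Liouville equation as it stands, with nothing to expand or cancel. The weight enters through one quotient, and the statements about the coefficients follow by parity and by factoring a polynomial.

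The reading of $\D$ as a divided difference is classical \cite{AW}, \cite{M}. Combinations like our $P(\pm\theta)$ are familiar from Pearson equations on nonuniform lattices \cite{M}, \cite[\S2]{IW}, and their product form appears at the end of the proof in \cite{ILR}. The passage from the zeros back to the equation is the divisibility argument of the Heine-Stieltjes theory, used also in \cite{ILR} and \cite{vD}. Our contribution is to replace the three-term calculation by Lemma \ref{chord}, and to derive the rest from $P$ alone.

Section 2 proves the correspondence for arbitrary polynomial coefficients. Section 3 specializes it to the XXZ model. The proof of the main result ends with Theorem \ref{XXZ}, and is followed by an application to the location of the zeros. Section 4 deals with the XXX model. A few degenerate cases are passed over in the statements of \cite{ILR}; we state them and show that they cannot be omitted.

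\medskip
{\bf Convention}. Throughout, $N\ge2$, $n\ge1$, $\eta\in\mathbf{C}$ with $\sin\eta\ne0$, and
$$
q^{\alpha}=e^{2\ii\alpha\eta},\qquad \theta=2\lambda,\qquad z=e^{\ii\theta}.
$$
We write $(a,b;q)_\infty=\prod_{m\ge0}(1-aq^m)(1-bq^m)$. Bethe Ansatz equations are read after cross-multiplication, which changes nothing when their denominators are nonzero.

\section{q-Sturm-Liouville Equations at a Zero}

We work with meromorphic functions of $\theta$, and regard a polynomial in $x$ as such a function through $x=x(\theta)=\cos\theta$. The Askey-Wilson operator and the averaging operator are
\begin{equation}\label{DA}
(\D g)(\theta)=\frac{g(\theta+\eta)-g(\theta-\eta)}{\delta(\theta)},\qquad
(\A g)(\theta)=\frac{g(\theta+\eta)+g(\theta-\eta)}{2},
\end{equation}
where $\delta(\theta)=x(\theta+\eta)-x(\theta-\eta)=-2\sin\eta\sin\theta$. For the Chebyshev polynomials $T_m(x)=\cos m\theta$ and $U_{m-1}(x)=\sin m\theta/\sin\theta$, the addition formulas give
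\begin{equation}\label{Cheb}
\D T_m=\frac{\sin m\eta}{\sin\eta}\,U_{m-1},\qquad \A T_m=\cos m\eta\;T_m .
\end{equation}
Hence $\D$ lowers the degree of a polynomial and $\A$ does not raise it.

Let $\Pi$ and $\Phi$ be even functions of $\theta$, for instance polynomials in $x$. The $q$-Sturm-Liouville equation is
\begin{equation}\label{SL}
Lf=rf,\qquad L:=\Pi\,\D^2+\Phi\,\A\D .
\end{equation}
A polynomial $f$ is called a solution if (\ref{SL}) holds for some polynomial $r$. We store both coefficients in the function
\begin{equation}\label{P}
P:=\Pi+\tfrac12\delta\,\Phi ,
\end{equation}
whose even part is $\Pi$ and whose odd part is $\frac12\delta\Phi$. By (\ref{DA}) with $g=\D f$,
\begin{equation}\label{L}
\delta(\theta)\,Lf=P(\theta)\,(\D f)(\theta+\eta)-P(-\theta)\,(\D f)(\theta-\eta).
\end{equation}

This formula also gives the symmetric form of $L$. Let $w$ and $p$ be both odd or both even, and take $P(\theta)=p(\theta+\eta)/w(\theta)$. Then $P(-\theta)=p(\theta-\eta)/w(\theta)$, so (\ref{P}) and (\ref{L}) say that
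\begin{equation}\label{sym}
\Pi=\frac{\A p}{w},\qquad \Phi=\frac{\D p}{w},\qquad Lf=\frac1w\,\D(p\,\D f).
\end{equation}

From now on
$$
f(x)=\prod_{j=1}^n(x-x_j),\qquad x_j=x(\theta_j),\qquad\theta_j=2\lambda_j ,
$$
where the $x_j$ need not be distinct.

\begin{lem}\label{chord}
For $1\le k\le n$,
$$
(\D f)(\theta_k\pm\eta)=\prod_{j\ne k}\bigl(x(\theta_k\pm2\eta)-x_j\bigr).
$$
\end{lem}

\begin{proof}
The slope $f[u,v]=(f(v)-f(u))/(v-u)$ is a symmetric polynomial in $u$ and $v$, and $(\D f)(\theta)=f[x(\theta-\eta),x(\theta+\eta)]$. At $\theta=\theta_k\pm\eta$ the two arguments are $x_k$ and $x(\theta_k\pm2\eta)$. Since $f(x_k)=0$, we have $f[x_k,v]=\prod_{j\ne k}(v-x_j)$.
\end{proof}

The Bethe Ansatz equations associated with $\Pi$ and $\Phi$ in \cite{ILR} are, in our notation,
\begin{equation}\label{BA}
\frac{P(-\theta_k)}{P(\theta_k)}=\frac{S_k^+}{S_k^-},\quad 1\le k\le n,\qquad
S_k^\pm:=\prod_{j\ne k}\sin(\lambda_k+\lambda_j\pm\eta)\sin(\lambda_k-\lambda_j\pm\eta).
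\end{equation}
We call $f$, or $(\lambda_1,\dots,\lambda_n)$, {\it admissible} if the $x_j$ are distinct and different from $\pm1$.

\begin{thm}\label{gen}
Let $\Pi$ and $\Phi$ be polynomials of degrees at most $N$ and $N-1$. If $f$ is a solution of {\rm(\ref{SL})}, then {\rm(\ref{BA})} holds. Conversely, if $f$ is admissible and {\rm(\ref{BA})} holds, then $Lf=rf$ for a unique polynomial $r$, and $\deg r\le N-2$.
\end{thm}

\begin{proof}
As $\cos2a-\cos2b=-2\sin(a+b)\sin(a-b)$, the product in Lemma \ref{chord} is $(-2)^{n-1}S_k^\pm$. So (\ref{L}) at $\theta_k$ reads
\begin{equation}\label{key}
\delta(\theta_k)\,(Lf)(x_k)=(-2)^{n-1}\bigl\{P(\theta_k)S_k^+-P(-\theta_k)S_k^-\bigr\}.
\end{equation}
If $Lf=rf$, the left side vanishes, which is (\ref{BA}). Conversely, let $f$ be admissible and let (\ref{BA}) hold. Then $\delta(\theta_k)\neq0$, so $Lf$ vanishes at the $n$ distinct zeros of $f$. Hence $f$ divides $Lf$, which is a polynomial of degree at most $n+N-2$.
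\end{proof}

\noindent{\bf Remark}. The converse needs both parts of admissibility. Take $\Pi=x^2+x$, $\Phi=x$ and $\cos\eta\ne0$. Then
$$
L(x-1)=x,\qquad L(x^2)=2\cos\eta\,\bigl(x+(1+\cos\eta)x^2\bigr).
$$
For $f=x-1$ and for $f=x^2$ the left side of (\ref{key}) vanishes, so (\ref{BA}) holds. In neither case does $f$ divide $Lf$.

\section{The Multiparameter Weight and the XXZ Model}

Let $\vec a=(a_1,\dots,a_{2N})\in\mathbf{C}^{2N}$ have elementary symmetric functions $\sigma_0=1,\sigma_1,\dots,\sigma_{2N}$. For $|q|<1$ the weight of \cite{ILR} is
\begin{equation}\label{w}
w(\theta;\vec a)=\frac{(z^N,z^{-N};q^{N/2})_\infty}{\sin\frac{N\theta}{2}\,\prod_{j=1}^{2N}(a_jz,a_j/z;q)_\infty},
\end{equation}
an odd function of $\theta$. Take $w=w(\theta;\vec a)$ and $p=w(\theta;q^{1/2}\vec a)$ in (\ref{sym}), and denote the resulting functions by $P(\theta;\vec a)$, $\Pi(x;\vec a)$ and $\Phi(x;\vec a)$.

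\begin{thm}\label{coef}
We have
\begin{align}
P(\theta;\vec a)&=-q^{-N/4}z^{-N}\prod_{j=1}^{2N}(1-a_jz),\label{Pa}\\
\Pi(x;\vec a)&=-q^{-N/4}\Bigl\{(-1)^N\sigma_N+\sum_{l=0}^{N-1}(-1)^l(\sigma_l+\sigma_{2N-l})\,T_{N-l}(x)\Bigr\},\label{Pia}\\
\Phi(x;\vec a)&=\frac{2q^{-N/4}}{q^{1/2}-q^{-1/2}}\sum_{l=0}^{N-1}(-1)^l(\sigma_l-\sigma_{2N-l})\,U_{N-l-1}(x).\label{Phia}
\end{align}
Thus $\Pi(x;\vec a)$ has degree $N$ unless $\sigma_{2N}=-1$, and $\Phi(x;\vec a)$ has degree $N-1$ unless $\sigma_{2N}=1$.

Conversely, let $\Pi=\alpha x^N+\cdots$ and $\Phi=\beta x^{N-1}+\cdots$ be polynomials for which
$$
c:=2^{-N}q^{N/4}(\ii\beta\sin\eta-\alpha)\ne0 .
$$
Then there is a vector $\vec a$, unique up to order, with $\Pi=c\,\Pi(x;\vec a)$ and $\Phi=c\,\Phi(x;\vec a)$.
\end{thm}

\begin{proof}
Put $u=z^N$ and $t=q^{N/2}$. The factor of (\ref{w}) that is free of $\vec a$ equals $-2\ii e^{\ii N\theta/2}(tu,1/u;t)_\infty$. The shift $\theta\to\theta+\eta$ sends $u$ to $tu$, so it multiplies this factor by
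$$
q^{N/4}\,\frac{1-1/(tu)}{1-tu}=-q^{-N/4}z^{-N}.
$$
The same shift, together with $a_j\to q^{1/2}a_j$, turns $(a_jz,a_j/z;q)_\infty$ into $(qa_jz,a_j/z;q)_\infty$; that is, it deletes the factor $1-a_jz$. This proves (\ref{Pa}). Formulas (\ref{Pia}) and (\ref{Phia}) are the even part, and the odd part divided by $\frac12\delta=-\sin\eta\sin\theta$, of
$$
P(\theta;\vec a)=-q^{-N/4}\sum_{l=0}^{2N}(-1)^l\sigma_l\,e^{-\ii(N-l)\theta},
$$
with the terms $l$ and $2N-l$ grouped together.

For the converse, $z^N(\Pi+\frac12\delta\Phi)$ is a polynomial in $z$ of degree at most $2N$, with constant term $-cq^{-N/4}\ne0$. It therefore factors uniquely as $-cq^{-N/4}\prod_{j=1}^{2N}(1-a_jz)$, where some $a_j$ may be zero. Since $P$ determines $\Pi$ and $\Phi$, the claim follows.
\end{proof}

\noindent{\bf Remark}. Theorem 4.1 of \cite{ILR} is printed without the exceptions $\sigma_{2N}=\pm1$ and without the constant $c$. Both are needed. The degrees do drop at the exceptional values, by (\ref{Pia}) and (\ref{Phia}). By (\ref{Pa}), every pair $\Pi(x;\vec a),\Phi(x;\vec a)$ has $c=1$, and $c$ is linear in the pair. So the converse as printed holds exactly when $c=1$, and a nonzero pair with $c=0$ is not a multiple of any such pair. A factor $c\neq0$ only rescales $r$ in (\ref{SL}).

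\medskip
When $|q|\ge1$ we define the coefficients by (\ref{Pia}) and (\ref{Phia}), so that (\ref{Pa}) still holds. We can now state the main result for all nonzero $q\ne1$.

\begin{thm}\label{XXZ}
Take $\Pi=\Pi(x;\vec a)$ and $\Phi=\Phi(x;\vec a)$ with $a_l=q^{-s_l}$. Then {\rm(\ref{BA})} is the XXZ system {\rm(\ref{gBA})}. Consequently the zeros $\cos2\lambda_k$ of every polynomial solution of {\rm(\ref{SL})} of degree $n$ satisfy {\rm(\ref{gBA})}. Every admissible solution of {\rm(\ref{gBA})} arises in this way, from a unique monic $f$ and a unique $r$, and $\deg r\le N-2$.
\end{thm}

\begin{proof}
We have $e^{-\ii\lambda}(1-a_lz)=-2\ii e^{-\ii s_l\eta}\sin(\lambda-s_l\eta)$. The number of factors in (\ref{Pa}) is even, so
$$
P(\pm\theta;\vec a)=C\prod_{l=1}^{2N}\sin(\lambda\mp s_l\eta)
$$
with the same constant $C\ne0$ for both signs. Hence (\ref{BA}) is (\ref{gBA}), and Theorem \ref{gen} applies.
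\end{proof}

So admissible monic solutions of (\ref{SL}) are in bijection with admissible solutions of (\ref{gBA}), the latter taken up to order and up to $\lambda_j\to\pm\lambda_j+m\pi$, $m\in\mathbf{Z}$. This completes the proof of the main result of \cite{ILR}.

\medskip
\noindent{\bf Remark}. By (\ref{Cheb}), (\ref{Pia}) and (\ref{Phia}), the coefficient of $x^{n+N-2}$ in $L(x^n)$ is
\begin{equation}\label{lead}
\frac{2^Nq^{(2-N)/4}}{(q^{1/2}-q^{-1/2})^2}\,(1-q^{-n})(1-\sigma_{2N}q^{n-1}).
\end{equation}
Thus $r$ has degree exactly $N-2$ if and only if $q^n\ne1$ and $\sigma_{2N}q^{n-1}\neq1$.

\medskip
As an application we show that, in one range of parameters, the bijection accounts for all polynomial solutions. For $N=2$ this recovers Theorem 4.3 of \cite{ILR} without the orthogonality of the Askey-Wilson polynomials. The two steps adapt the standard proofs that the Bethe roots of the repulsive Bose gas are real and distinct \cite{KBI}, \cite{IK}. For an approach by convexity see \cite{vDE}.

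\begin{thm}\label{real}
Let $\eta=\ii\zeta$ with $\zeta>0$, and let all $s_l<0$. Then every polynomial solution in Theorem \ref{XXZ} has simple zeros, all in $(-1,1)$. If $N=2$, then for each $n$ the system {\rm(\ref{gBA})} has exactly one admissible solution up to the symmetries above, and its $\lambda_k$ can be taken in $(0,\pi/2)$.
\end{thm}

\begin{proof}
Here $q$ and the $a_l$ lie in $(0,1)$. For $0<a<1$, the map $b_a(z)=(z-a)/(1-az)$ preserves the open unit disc and the unit circle, and on the circle $\frac{d}{d\theta}\arg b_a(z)=(1-a^2)/|1-az|^2>0$. Put $z_j=e^{\ii\theta_j}$ and $x_\pm=x(\theta\pm2\eta)$. From (\ref{Pa}) and $x-x_j=(1-zz_j)(1-z/z_j)/(2z)$ we get
$$
\frac{P(-\theta)}{P(\theta)}=\prod_{l}b_{a_l}(z),\qquad
\frac{x_--x_j}{x_+-x_j}=b_q(zz_j)\,b_q(z/z_j).
$$
Choose the signs of the $\theta_j$ so that all $|z_j|\le1$, and choose $k$ with $|z_k|$ least. The $k$th Bethe equation is then
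$$
\prod_l b_{a_l}(z_k)\prod_{j\ne k}b_q(z_kz_j)\,b_q(z_k/z_j)=1 ,
$$
with all arguments in the closed unit disc. This forces $|z_k|=1$, so all $|z_j|=1$.

If $f$ is not admissible, two of the $2n$ numbers $z_j^{\pm1}$ have a common value $z_0=e^{\ii\theta_0}$, and $f(x(\theta))=O((\theta-\theta_0)^2)$. Insert $(\D f)(\theta\pm\eta)=(f(x_\pm)-f(x))/(x_\pm-x)$ and $Lf=rf$ in (\ref{L}). Since $P(\theta)$, $f(x_+)$ and $x_\pm-x$ do not vanish on $|z|=1$, we obtain
$$
\frac{1}{b_q(z^2)}\prod_l b_{a_l}(z)\prod_{j=1}^n b_q(zz_j)\,b_q(z/z_j)=1+O((\theta-\theta_0)^2).
$$
The last product contains $b_q(zz_0)^2$, whose argument has the same derivative at $\theta_0$ as that of $b_q(z^2)$. The arguments of all the remaining factors have positive derivatives, a contradiction. So the zeros are simple and lie in $(-1,1)$.

For $N=2$, $r$ is a constant and $L$ is triangular on $1,x,x^2,\dots$. Its diagonal entries (\ref{lead}), for $n=0,1,2,\dots$, strictly increase in modulus. Hence there is exactly one monic solution of each degree, and Theorem \ref{XXZ} finishes the proof.
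\end{proof}

\section{Wilson Operators and the XXX Model}

Formulas (\ref{P})--(\ref{sym}) and Lemma \ref{chord} hold for any nonconstant even entire function $x(\theta)$ with $\delta\not\equiv0$. Rename $\theta$ as $y$, and take $x=y^2$ and $\eta=\ii/2$. Then $\delta=2\ii y$, and (\ref{DA}) defines the Wilson operator $W$ and its averaging operator $A$. By the binomial theorem, $W$ lowers the degree of a polynomial in $x$ and $A$ does not raise it.

Let $N$ be even, and in (\ref{sym}) take
$$
w=w(y;\vec s)=\frac{\prod_{l=1}^{2N}\Gamma(-s_l+\ii y)\,\Gamma(-s_l-\ii y)}{\Gamma(\ii Ny)\,\Gamma(-\ii Ny)},\qquad
p=w\bigl(y;s_1-\tfrac12,\dots,s_{2N}-\tfrac12\bigr).
$$
Let $\varsigma_m$ be the elementary symmetric functions of the $s_l$, with $\varsigma_0=1$ and $\varsigma_{-1}=\varsigma_{2N+1}=0$. The following is Theorem 6.1 of \cite{ILR}, together with a converse.

\begin{thm}
The coefficients of $L=\Pi\,W^2+\Phi\,AW$ are given by
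\begin{align*}
\Pi&=(-1)^{N/2}\sum_{j=0}^N(-1)^j\bigl(\varsigma_{2j}-\tfrac12\varsigma_{2j-1}\bigr)x^{N-j},\\
x\Phi&=(-1)^{N/2}\sum_{j=0}^N(-1)^j\bigl(\tfrac12\varsigma_{2j}-\varsigma_{2j+1}\bigr)x^{N-j}.
\end{align*}
Let $f=\prod_{j=1}^n(x-y_j^2)$. If $Lf=rf$, where $r$ is rational and $xr$ has no pole at a zero of $f$, then
\begin{equation}\label{XXX}
\frac{y_k-\frac{\ii}{2}}{y_k+\frac{\ii}{2}}\prod_{l=1}^{2N}\frac{y_k+\ii s_l}{y_k-\ii s_l}
=\prod_{j\ne k}\frac{(y_k-y_j+\ii)(y_k+y_j+\ii)}{(y_k-y_j-\ii)(y_k+y_j-\ii)},\qquad1\le k\le n .
\end{equation}
Conversely, if {\rm(\ref{XXX})} holds and the $y_k^2$ are distinct, then $Lf=rf$ with $xr$ a polynomial of degree at most $N-1$.
\end{thm}

\begin{proof}
Use $\Gamma(v+1)=v\Gamma(v)$ and $\Gamma(\ii v)\Gamma(-\ii v)=\pi/(v\sinh\pi v)$. As $N$ is even,
\begin{align*}
P(y)=\frac{p(y+\frac{\ii}{2})}{w(y)}&=(-1)^{N/2}\,\frac{y+\frac{\ii}{2}}{y}\prod_{l=1}^{2N}(y-\ii s_l)\\
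&=(-1)^{N/2}\sum_{m=0}^{2N+1}(-\ii)^m\bigl(\varsigma_m-\tfrac12\varsigma_{m-1}\bigr)y^{2N-m}.
\end{align*}
The even and odd parts are $\Pi$ and $\ii y\Phi$, which gives the two formulas. In particular $xLf$ is a polynomial of degree at most $n+N-1$.

Now multiply (\ref{L}) by $y$ and set $y=y_k$. By Lemma \ref{chord},
$$
(Wf)\bigl(y_k\pm\tfrac{\ii}{2}\bigr)=\prod_{j\ne k}(y_k-y_j\pm\ii)(y_k+y_j\pm\ii).
$$
So the $k$th equation of (\ref{XXX}) says exactly that $xLf$ vanishes at $x=y_k^2$. Both assertions follow.
\end{proof}

\section{Conclusions and Perspectives}

The correspondence of Ismail, Lin and Roan is contained in the identity (\ref{key}), which is the definition of $L$ evaluated at a zero of $f$. A weight serves only to produce the function $P$, and the XXZ and XXX cases differ only in $x(\theta)$, the step $\eta$ and $P$. Because the identity is algebraic, it also covers $|q|=1$, a case set aside in \cite{ILR}. There our statement concerns the equation (\ref{SL}) with coefficients (\ref{Pia}) and (\ref{Phia}), since the products in (\ref{w}) diverge. We have not considered the behavior of the solutions for large $N$, a question raised in \cite{ILR}.

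\end{document}
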